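\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Def}{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ic}{I^{\mathrm{comp}}_h}
\newcommand{\Pc}{\Psi^{\mathrm{comp}}_h}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\begin{center}
{\bf\Large Structure of the Semi-Classical Scattering Matrix\\[2pt] under Arbitrary Trapping}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study smooth short and long range perturbations of the semi-classical Laplacian on $\R^n$ at any positive energy, with no hypothesis on the resolvent or on the trapped set. On the non-trapped rays, the scattering matrix is shown to be a Fourier integral operator quantizing the scattering map, plus an operator whose rank is at most the number of quasimodes. The second term is absent for most $h$. At a regular energy its rank is $\Oh(h^{1-n})$, and it is $o(h^{1-n})$ if the periodic orbits have measure zero. Examples show that this term cannot be omitted and that the exponent $1-n$ is optimal.
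\end{abstract}

\noindent
{\bf Keywords and phrases:} Scattering matrix, long range perturbations, trapping, quasimodes, semi-classical Fourier integral operators.

\section{Introduction and Statement of Results}

Alexandrova \cite{A2} showed that near a non-trapped ray the short range scattering amplitude quantizes the classical scattering relation, provided the resolvent is polynomially bounded in $1/h$. Potential wells can destroy this bound. In this article we find what replaces her theorem when the bound is dropped. We also allow long range potentials, critical energies, and the forward direction.

\subsection{A Survey of Earlier Results}

Let $P=-\frac12h^2\Delta+V$ on $\R^n$, $n\ge2$, where $V$ is real and smooth and
\begin{equation}\label{pot}
|\partial^\alpha V(x)|\le C_\alpha\jx^{-\rho-|\alpha|},\qquad \rho>0 .
\end{equation}
The potential is of short range if $\rho>1$. Write $L^2_s=\jx^{-s}L^2(\R^n)$. For $s>\frac12$ and $\lambda>0$ the boundary values $R(\lambda\pm i0):L^2_s\to L^2_{-s}$ of the resolvent exist. The polynomial bound mentioned above is
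\begin{equation}\label{poly}
\|R(\lambda+i0)\|_{L^2_s\to L^2_{-s}}=\Oh(h^{-N})\quad\text{for some }N\text{ and some }s>\tfrac12 .
\end{equation}

For short range potentials and regular pairs of directions, Robert and Tamura \cite{RT2} found the asymptotics of the scattering amplitude at non-trapping energies. Michel treated trapping energies, on average in the energy \cite{M1} and under a hypothesis on the resonances \cite{M2}. Alexandrova dispensed with the regularity of the directions. Assuming \eqref{poly} and that $P-\lambda$ is of principal type, she proved that the amplitude is a Fourier integral operator near a non-trapped ray, for compactly supported perturbations \cite{A1} and, off the diagonal, for $\rho>1$ \cite{A2}. The strongest form of this result known to us is due to Alexandrova, Bony and Ramond \cite[Theorem 2.5]{ABR}. It gives the optimal order $0$ for the scattering matrix, still for $\rho>1$, off the diagonal, and under \eqref{poly}.

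At non-trapping energies, Hassell and Wunsch \cite{HW} gave a global description on asymptotically conic manifolds, and Ingremeau \cite{I2} described the action on Gaussian states for compactly supported $V$. For long range potentials and fixed $h$, Nakamura \cite{N} proved that the scattering matrix is a Fourier integral operator.

Less is known under arbitrary trapping. Gell-Redman and Hassell \cite{GH} control large impact parameters. Bony, Michel and Ramond \cite{BMR} describe how the scattering matrix changes when $V$ is modified near infinity. Lafontaine, Spence and Wunsch \cite{LSW} prove polynomial resolvent bounds at most frequencies for compactly supported perturbations. That a shape resonance can change the scattering matrix by an amount of order one is the classical Breit--Wigner effect; see \cite{GMR}.

\subsection{Statement of Main Theorem}

Let $S(\lambda)=S(\lambda,h)$ be the scattering matrix, a unitary operator on $\mathcal H=L^2(\Sp)$. For $\rho\le1$ it is defined with the Isozaki--Kitada modifiers; see Section \ref{srep}. The open set $\Omega_\lambda\subset T^*\Sp$ of non-trapped incoming rays and the scattering map $\kappa_\lambda:\Omega_\lambda\to T^*\Sp$ are defined in Section \ref{sgeom}. The classes $\Pc$ and $\Ic(\kappa)$ of compactly microlocalized pseudodifferential and Fourier integral operators of order $0$ are recalled in the Appendix.

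Fix a sufficiently large radius $R_2$, depending on $V$ and $\lambda$. We count quasimodes as follows.

\begin{Def}
$\nu(h,\delta)$ is the largest dimension of a subspace of $C_c^\infty(\{|x|<R_2\})$ on which $\|(P-\lambda)u\|\le\delta\|u\|$.
\end{Def}

\noindent
{\bf Main Theorem.}
{\it Let $V$ satisfy \eqref{pot} and let $\lambda>0$ be arbitrary. For every $B\in\Pc(\Sp)$ with $WF_h(B)\subset\Omega_\lambda$ there is $U\in\Ic(\kappa_\lambda)$, with $U^*U=B^*B+\Oh(h^\infty)$, which has the following property. For every $M\ge0$ there is an orthogonal projection $\Pi=\Pi_M(h)$ on $\mathcal H$, independent of $B$, such that
\[
(1-\Pi)\big(S(\lambda,h)B-U\big)=\Oh(h^\infty),\qquad \rank\Pi\le\nu(h,h^M).
\]
In particular, $S(\lambda,h)B=U+K+\Oh(h^\infty)$ with $\|K\|=\Oh(1)$ and $\rank K\le\nu(h,h^M)$.}

\medskip
Section \ref{sapp} shows how large $K$ can be.
\begin{enumerate}
\item Under \eqref{poly}, $K=0$ (Corollary \ref{cpoly}). This extends \cite{A2} and \cite[Theorem 2.5]{ABR} to all $\rho>0$ and to the diagonal.
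\item For every $V$ and $\lambda$, $K=0$ when $h$ avoids a very thin set (Corollary \ref{cmost}).
\item If $P-\lambda$ is of principal type, then $\rank K=\Oh(h^{1-n})$, with a constant given by the periodic orbits (Theorem \ref{tcount}). If these have measure zero, the transition probabilities converge to the classical ones as $h\to0$, with no exceptional values of $h$ (Corollary \ref{cclass}).
\item For any $\epsilon(h)\to0$ there is a fixed $V\in C_c^\infty$ which requires $\rank K>\epsilon(h)h^{1-n}$ along a sequence of $h$, whichever $U\in\Ic(\kappa_\lambda)$ is used (Theorem \ref{tsharp}).
\end{enumerate}
Alexandrova's theorem is sometimes quoted without a resolvent hypothesis, as in \cite[Section 3.3]{I1}. By the last item it does not hold in that generality.

Our results concern compact subsets of $\Omega_\lambda$. We claim no uniformity near the trapped rays or for large impact parameters. We also leave open whether a fixed potential can require $\rank K\ge ch^{1-n}$.

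We write $p=p_0+V$ with $p_0=\frac12|\xi|^2$, and $P_0=-\frac12h^2\Delta$, $\Sigma_\lambda=p^{-1}(\lambda)$. Throughout, $h$ is small. An operator is {\it negligible} if its norm from $L^2$ to the weighted space $L^2_n$ is $\Oh(h^\infty)$.

Section \ref{sprel} collects the scattering theory we need and proves two lemmas. Section \ref{sgeom} treats the classical flow. The Main Theorem is proved in Section \ref{smain}, and Section \ref{sapp} contains the applications and the examples.

\section{Preliminaries}\label{sprel}

\subsection{Representation of the Scattering Matrix}\label{srep}

Fix a compact interval $I_0\subset(0,\infty)$ with $\lambda$ in its interior. All energies $E$ below lie in the interior of $I_0$. If $\rho=1$, we decrease it slightly. Set
\[
\Gamma_\pm(R,\sigma)=\{(x,\xi):|x|>R,\ p_0(\xi)\in I_0,\ \pm\cos(x,\xi)>\sigma\},
\]
and let $I_h(c,\Phi)$ be the operator with kernel $(2\pi h)^{-n}\int e^{\frac ih(\Phi(x,\xi)-\langle y,\xi\rangle)}c(x,\xi)\,d\xi$.

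We use the construction of Isozaki and Kitada \cite{IK1}, in the semi-classical form of \cite{RT1}. It gives $R_0>0$, real $h$-independent phases $\Phi_\pm$, and symbols $a_\pm$, compactly supported in $\xi$, with the following properties.
\begin{enumerate}[(i)]
\item $|\partial_x^\alpha\partial_\xi^\beta(\Phi_\pm-\langle x,\xi\rangle)|\le C_{\alpha\beta}\jx^{1-\rho-|\alpha|}$ and $\|\partial_x\partial_\xi\Phi_\pm-\mathrm{Id}\|\le\frac12$. In $\Gamma_\pm(R_0,0)$ we have $p(x,\nabla_x\Phi_\pm)=p_0(\xi)$.
\item $a_\pm$ is uniformly bounded with all its derivatives, and $a_\pm=1+\Oh(\jx^{-\rho})$ in $\Gamma_\pm(2R_0,\frac12)$.
\item If $J_\pm=I_h(a_\pm,\Phi_\pm)$, then $G_\pm:=PJ_\pm-J_\pm P_0=I_h(k_\pm,\Phi_\pm)$. The symbol $k_\pm$ is uniformly bounded with all its derivatives, and it is $\Oh(h^N\jx^{-N})$ in $\Gamma_\pm(2R_0,\frac12)$ for every $N$.
\end{enumerate}

Let
\[
(F_0(E)u)(\omega)=(2\pi h)^{-\frac n2}(2E)^{\frac{n-2}4}\int e^{-\frac ih\sqrt{2E}\langle\omega,x\rangle}u(x)\,dx .
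\]
Then $(\mathcal F_0u)(E)=F_0(E)u$ defines a unitary map $\mathcal F_0:L^2(\R^n)\to L^2((0,\infty);\mathcal H)$.

The following facts, for fixed $h$, are the basic results of long range scattering theory \cite{IK1,IK2}, \cite[Chapter 11]{Y}. The strong limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itP/h}J_\pm e^{-itP_0/h}
\]
exist on the range of $\mathbf 1_{I_0}(P_0)$, map it unitarily onto the range of $\mathbf 1_{I_0}(P)$, and intertwine $P_0$ and $P$. For $\rho>1$ they are the usual wave operators. The operator $\mathcal F_0W_+^*W_-\mathcal F_0^*$ is multiplication by a strongly continuous unitary family $S(E)$. There are bounded operators $F_\pm(E):L^2_n\to\mathcal H$, strongly continuous in $E$, such that $(\mathcal F_0W_\pm^*u)(E)=F_\pm(E)u$ and
\begin{equation}\label{stone}
F_+(E)=S(E)F_-(E),\qquad F_\pm(E)^*F_\pm(E)=\frac{R(E+i0)-R(E-i0)}{2\pi i}.
\end{equation}
By intertwining and continuity, $(P-E)F_\pm(E)^*=0$ and
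\begin{equation}\label{inter}
F_\pm(E)e^{-itP/h}u=e^{-itE/h}F_\pm(E)u,\qquad u\in\mathcal S(\R^n).
\end{equation}

Finally, we need the exterior resolvent estimate of Burq \cite{B} and Cardoso and Vodev \cite{CV}, in the form proved by Datchev \cite{D} for $n\ge3$ and Shapiro \cite{Sh} for $n=2$. Whatever the trapping, there is $R_1$ such that
\begin{equation}\label{ext}
\big\|\mathbf 1_{|x|\ge R_1}\jx^{-n}R(\lambda\pm i0)\jx^{-n}\mathbf 1_{|x|\ge R_1}\big\|\le C/h .
\end{equation}
The radius in the definition of $\nu$ can be any $R_2\ge R_1+2$.

\subsection{Two Preparatory Lemmas}

The first lemma is Cook's argument, read at a single energy.

\begin{Lem}\label{lcook}
Let $C$ have kernel $(2\pi h)^{-n}\int e^{\frac ih\langle x-y,\xi\rangle}c(y,\xi)\,d\xi$, where $c\in C_c^\infty$ is supported where $p_0$ lies in the interior of $I_0$. For every large $T$ there are operators $r_\pm(E)$, negligible uniformly in $E$, such that
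\[
F_0(E)C=F_\pm(E)\big(e^{\pm iTE/h}J_\pm e^{\mp iTP_0/h}C+r_\pm(E)\big).
\]
\end{Lem}

\begin{proof}
We take the upper sign; the other case is symmetric. The kernel of $G_+e^{-itP_0/h}C$ is
\[
(2\pi h)^{-n}\int e^{\frac ih(\Phi_+(x,\xi)-tp_0(\xi)-\langle y,\xi\rangle)}k_+(x,\xi)c(y,\xi)\,d\xi .
\]
Let $\varepsilon=\frac14\min_{\supp c}|\xi|$ and $t\ge T$. Choose a cutoff $\chi_t(x,\xi)$, with uniformly bounded $\xi$-derivatives, which is supported in $\{|x|\ge\varepsilon t,\ \cos(x,\xi)\ge0.6\}$ and equals $1$ on $\{|x|\ge2\varepsilon t,\ \cos(x,\xi)\ge0.7\}$.

By (iii), the part of the integral containing $\chi_t$ is $\Oh(h^N(|x|+t)^{-N})$ for all $N$. On the support of $1-\chi_t$ we have $|x-t\xi|\ge c_0(|x|+t)$. By (i), for large $T$ the $\xi$-gradient of the phase is then bounded below by $c_1(|x|+t)$, and its higher $\xi$-derivatives are $\Oh(|x|+t)$. Integration by parts gives the same bound for this part. Since $y$ stays in a compact set,
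\[
\|G_+e^{-itP_0/h}C\|_{L^2\to L^2_n}=\Oh(h^Nt^{-N}),\qquad t\ge T .
\]
So $r_+(E)=\frac ih\int_T^\infty e^{itE/h}G_+e^{-itP_0/h}C\,dt$ is negligible and continuous in $E$. Now apply $\mathcal F_0W_+^*$ to
\[
W_+Cu=e^{iTP/h}J_+e^{-iTP_0/h}Cu+\frac ih\int_T^\infty e^{itP/h}G_+e^{-itP_0/h}Cu\,dt .
\]
This gives the identity, applied to $u$, for almost every $E$. Both sides are continuous in $E$, so it holds for every $E$.
\end{proof}

The operator $F_+(E)$ can be exponentially large. The second lemma shows that this happens only in few directions and at few energies. Cutting off large solutions to get quasimodes is a familiar device in resonance theory, and integration in the energy is used for a similar purpose in \cite{St,BMR}.

\begin{Lem}\label{lspec}
{\rm(a)} For $0<\delta\le1$ there is an orthogonal projection $\Pi$ on $\mathcal H$ with
\[
\rank\Pi\le\nu(h,\delta),\qquad \|(1-\Pi)F_+(\lambda)\jx^{-n}\|\le Ch^{-1/2}\delta^{-1}.
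\]
{\rm(b)} $\int_{I_0}\|F_+(E)\jx^{-n}\|^2\,dE\le Ch^{-n}$.
\end{Lem}

\begin{proof}
(a) By \eqref{stone} and \eqref{ext},
\begin{equation}\label{extF}
\|\mathbf 1_{|x|\ge R_1}\jx^{-n}F_+(\lambda)^*\|\le Ch^{-1/2}.
\end{equation}
Take $\chi\in C_c^\infty(\{|x|<R_2\})$ equal to $1$ for $|x|\le R_1+1$, and put $\Theta=\chi F_+(\lambda)^*$. The function $F_+(\lambda)^*g$ is a smooth solution of $(P-\lambda)u=0$. Interior elliptic estimates and \eqref{extF} give
\[
\|(P-\lambda)\Theta g\|=\|[P,\chi]F_+(\lambda)^*g\|\le C_1h^{1/2}\|g\|.
\]
Let $\Pi$ be the spectral projection of $\Theta^*\Theta$ for $[C_1^2h\delta^{-2},\infty)$. On its range $\Theta$ is injective and $\|(P-\lambda)\Theta g\|\le\delta\|\Theta g\|$. Hence $\rank\Pi\le\nu(h,\delta)$. Also $\|\Theta(1-\Pi)\|\le C_1h^{1/2}\delta^{-1}$. Combining this with \eqref{extF} and taking adjoints proves (a).

(b) The operator $\mathbf 1_{I_0}(P)(P_0+1)^n$ is uniformly bounded. Therefore
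\[
\int_{I_0}\|F_+(E)\jx^{-n}\|_{HS}^2\,dE=\|\mathbf 1_{I_0}(P)\jx^{-n}\|^2_{HS}\le C\|(P_0+1)^{-n}\jx^{-n}\|_{HS}^2\le Ch^{-n}.\qedhere
\]
\end{proof}

\section{Scattering Geometry}\label{sgeom}

For $q=(\omega,\eta)\in T^*\Sp$, with $\eta\in\omega^\perp$, consider the free trajectory
\[
\gamma_0(E,t,q)=\big(t\sqrt{2E}\,\omega-\eta/\sqrt{2E},\ \sqrt{2E}\,\omega\big).
\]
The map $\gamma_0(E,t,q)\mapsto(E,-t;q)\in T^*(0,\infty)\times T^*\Sp$ is the canonical transformation quantized by $\mathcal F_0$.

By (i), the formula $w_\pm(\nabla_\xi\Phi_\pm(x,\xi),\xi)=(x,\nabla_x\Phi_\pm(x,\xi))$ defines canonical transformations of $T^*\R^n$. For large $\pm t$ we have $p\circ w_\pm=p_0$ near $\gamma_0(E,t,q)$. So $w_\pm(\gamma_0(E,t,q))$ is, for such $t$, an integral curve of $H_p$. We denote its extension to all $t$ by $\gamma_\pm(E,t,q)$. If $\rho>1$, then $\gamma_-$ is the usual trajectory with incoming direction $\omega$ and impact parameter $-\eta/\sqrt{2E}$.

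\begin{Def}
$\Omega_E$ is the set of $q$ such that $\gamma_-(E,t,q)\to\infty$ as $t\to+\infty$.
\end{Def}

\begin{Lem}\label{lgeom}
{\rm(a)} The set $\{(E,q):q\in\Omega_E\}$ is open. On it there are smooth maps $\kappa_E(q)$ and $\tau(E,q)$ with $\gamma_-(E,t,q)=\gamma_+(E,t-\tau,\kappa_E(q))$. The maps $\kappa_E$ and
\[
\tilde\kappa:\gamma_0(E,t,q)\mapsto\gamma_0(E,t-\tau,\kappa_E(q))
\]
are canonical transformations. Near any compact subset of the domain of $\tilde\kappa$, for all large $T$,
\begin{equation}\label{kap}
w_+\circ e^{TH_{p_0}}\circ\tilde\kappa=e^{2TH_p}\circ w_-\circ e^{-TH_{p_0}}.
\end{equation}
{\rm(b)} If $dp\ne0$ on $\Sigma_\lambda$, the complement of $\Omega_\lambda$ has measure zero.
\end{Lem}

\begin{proof}
(a) Along a trajectory of energy $E$,
\begin{equation}\label{vir}
\tfrac12\partial_t^2|x|^2=2(E-V)-\langle x,\nabla V\rangle ,
\end{equation}
and the right side tends to $2E$ as $|x|\to\infty$. So either the trajectory is bounded for $t\ge0$, or at some time it lies outside a fixed large ball with $\langle x,\xi\rangle>0$. The second condition is open. It implies $|x|\sim\sqrt{2E}\,t$ and $\cos(x,\xi)\to1$, locally uniformly. By (i), $w_+^{-1}(\gamma_-(E,t,q))$ is then a free trajectory for large $t$. This defines $\tau$ and $\kappa_E(q)$ and proves \eqref{kap}. By \eqref{kap}, $\tilde\kappa$ is smooth, injective and symplectic. Restricting the symplectic form to $\{p_0=E\}$ shows the same for $\kappa_E$.

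(b) This is the standard recurrence argument. The map $(t,q)\mapsto\gamma_-(\lambda,t,q)$ is injective and carries $dt\,dq$ to the Liouville measure on $\Sigma_\lambda$. If $X$ is a bounded Borel set disjoint from $\Omega_\lambda$, then by \eqref{vir} the image of $[0,\infty)\times X$ is bounded, so it has finite measure. Hence $X$ is a null set.
\end{proof}

For $\rho>1$, the graph of $\kappa_\lambda$ is, up to normalization, the scattering relation of \cite{A2,ABR}.

\section{Proof of Main Theorem}\label{smain}

We first prove a formula for $S(E)B$ in which the possibly large factor $F_+(E)$ is left unestimated.

\begin{Prop}\label{pkey}
Let $B$ be as in the Main Theorem. There are a compact interval $I$, with $\lambda$ in its interior, and operators $U(E)\in\Ic(\kappa_E)$ with $\|\partial_EU(E)\|=\Oh(h^{-1})$, such that
\begin{equation}\label{key}
S(E)B=U(E)+F_+(E)r(E)+\Oh(h^\infty),
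\end{equation}
where $r(E)$ is negligible. All estimates are uniform in $E\in I$.
\end{Prop}

\begin{proof}
{\it Step 1: lifting $B$ to $\R^n$.} Choose $I$ and $\beta\in C_c^\infty(I_0^\circ)$ such that $\beta=1$ on $I$ and $WF_h(B)\subset\Omega_{E'}$ for $E'\in\supp\beta$. Let $\psi\in\mathcal S(\R)$ satisfy $\psi(0)=1$ and $\supp\hat\psi\subset(-1,1)$. Define $Z_E:\mathcal H\to\mathcal S(\R^n)$ by
\[
(\mathcal F_0Z_Eg)(E')=\beta(E')\,\psi\Big(\frac{E'-E}h\Big)Bg .
\]
Then $F_0(E)Z_E=B$ for $E\in I$. Writing $\psi$ as a Fourier integral shows that $Z_E$ is microlocalized in the compact set
\[
\{\gamma_0(E',t,q):E'\in\supp\beta,\ |t|\le1,\ q\in WF_h(B)\}.
\]
Let $C_-$ be as in Lemma \ref{lcook}, with symbol $c_-$ equal to $1$ near this set and supported in the domain of $\tilde\kappa$. By non-stationary phase, $(1-C_-)Z_E$ is negligible. Since $F_0(E):L^2_n\to\mathcal H$ is polynomially bounded and $S(E)$ is unitary,
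\begin{equation}\label{s1}
S(E)B=S(E)F_0(E)C_-Z_E+\Oh(h^\infty).
\end{equation}

{\it Step 2: propagation.} Let $C_+$ be as in Lemma \ref{lcook}, with symbol $1$ near $\tilde\kappa(\supp c_-)$. Fix $T$ so large that Lemma \ref{lcook} holds for $C_\pm$, that \eqref{kap} holds near $\supp c_-$, and that $J_+e^{-iTP_0/h}C_+$ is elliptic on $\tilde\kappa(\supp c_-)$. The last is possible by (ii). The operator
\[
X=e^{-2iTP/h}J_-e^{iTP_0/h}C_-
\]
is a Fourier integral operator associated to the right side of \eqref{kap}. By ellipticity there is $Y\in\Ic(\tilde\kappa)$ such that $X-J_+e^{-iTP_0/h}C_+Y$ is negligible.

Let $r_j$ denote negligible operators. Using Lemma \ref{lcook}, \eqref{stone}, \eqref{inter}, and Lemma \ref{lcook} again, we get
\begin{align*}
S(E)F_0(E)C_-&=F_+(E)\big(e^{-iTE/h}J_-e^{iTP_0/h}C_-+r_1\big)\\
&=F_+(E)\big(e^{iTE/h}X+r_1\big)\\
&=F_+(E)\big(e^{iTE/h}J_+e^{-iTP_0/h}C_+Y+r_2\big)\\
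&=F_0(E)C_+Y+F_+(E)r_3 .
\end{align*}
Together with \eqref{s1}, this is \eqref{key} with $U(E)=F_0(E)C_+YZ_E$ and $r(E)=r_3Z_E$.

{\it Step 3: the structure of $U(E)$.} The operator $\mathcal F_0C_+Y\mathcal F_0^*$ is associated to $(E,-t;q)\mapsto(E,\tau-t;\kappa_E(q))$. Let $\theta$ denote the outgoing direction. Near any point of the graph of $\kappa_E$ we can split local coordinates as $\omega=(\omega',\omega'')$, $\eta=(\eta',\eta'')$, with $\eta''\in\R^l$, so that $(\theta,\omega',\eta'')$ are coordinates on that graph. Then $(E,t,\theta,\omega',\eta'')$ are coordinates on the graph of the larger transformation. Because the energy is preserved, its generating function has the form $-tE+\varphi_0(E,\theta,\omega',\eta'')$. For each $E$, the function $\varphi=\varphi_0-\langle\omega'',\eta''\rangle$ is a non-degenerate phase for $\kappa_E$.

Thus, modulo $\Oh(h^\infty)$, the kernel of $\mathcal F_0C_+Y\mathcal F_0^*$ is a finite sum of terms
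\[
(2\pi h)^{-\frac{n+1+l}2}\iint e^{\frac ih(t(E'-E)+\varphi)}\,c(E,E',t,\theta,\omega,\eta'';h)\,dt\,d\eta''
\]
with $c$ bounded in $C_c^\infty$. Apply such a term to $\mathcal F_0Z_Eg$, evaluate at $E$, and substitute $E'=E+hs$. The result is the operator with kernel $(2\pi h)^{-\frac{n-1+l}2}\int e^{i\varphi/h}c_1\,d\eta''$, applied to $Bg$, where
\[
c_1=\frac1{2\pi}\iint e^{its}\psi(s)\beta(E+hs)\,c(E,E+hs,t,\theta,\omega,\eta'';h)\,ds\,dt .
\]
This amplitude and its $E$-derivative are bounded in $C_c^\infty$. So $U(E)$ and $h\partial_EU(E)$ belong to $\Ic(\kappa_E)$ uniformly in $E$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $U=U(\lambda)$, and take $\Pi$ from Lemma \ref{lspec}(a) with $\delta=h^M$. By \eqref{key},
\[
\|(1-\Pi)(S(\lambda)B-U)\|\le Ch^{-M-1/2}\|\jx^nr(\lambda)\|+\Oh(h^\infty)=\Oh(h^\infty).
\]
We may therefore take $K=\Pi(S(\lambda)B-U)$.

It remains to compute $U^*U$. Fix $N$. By Lemma \ref{lspec}(b), there is $E=E(h)$ with $|E-\lambda|\le h^N$ and $\|F_+(E)\jx^{-n}\|\le Ch^{-(n+N)/2}$. Proposition \ref{pkey} gives
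\[
U=U(E)+\Oh(h^{N-1})=S(E)B+\Oh(h^{N-1}).
\]
Since $S(E)$ is unitary, $U^*U=B^*B+\Oh(h^{N-1})$, and $N$ is arbitrary.
\end{proof}

\section{Applications}\label{sapp}

In the first two subsections $B$ and $U$ are as in the Main Theorem.

\subsection{Non-Trapping and Mildly Trapping Energies}

\begin{Co}\label{cpoly}
If \eqref{poly} holds, then $S(\lambda,h)B=U+\Oh(h^\infty)$. In particular, this is so when $\lambda$ is non-trapping.
\end{Co}

\begin{proof}
For $u\in C_c^\infty(\{|x|<R_2\})$ we have $u=R(\lambda+i0)(P-\lambda)u$. Hence $\|u\|\le Ch^{-N}\|(P-\lambda)u\|$, and $\nu(h,h^{N+1})=0$ for small $h$. At non-trapping energies \eqref{poly} holds with $N=1$ by \cite{RT1}.
\end{proof}

\subsection{General Trapping Energies}

The next statement is in the spirit of \cite{LSW}.

\begin{Co}\label{cmost}
Let $V$, $\lambda>0$ and $N\ge1$ be arbitrary.

{\rm(a)} There is a set $X\subset(0,1]$, independent of $B$, with $|X\cap(0,\varepsilon)|=\Oh(\varepsilon^N)$, such that $S(\lambda,h)B=U+\Oh(h^\infty)$ for $h\notin X$.

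{\rm(b)} There are sets $X_h\subset I$ with $|X_h|=\Oh(h^N)$ such that $S(E,h)B=U(E)+\Oh(h^\infty)$ uniformly for $E\in I\setminus X_h$.
\end{Co}

\begin{proof}
(a) Let $e_k(h)$ be the Dirichlet eigenvalues of $P$ in $\{|x|<R_2\}$. Put $M=N+n+1$, and let $X$ be the set of $h$ such that $|e_k(h)-\lambda|\le h^M$ for some $k$. For $h\notin X$ we have $\nu(h,h^M)=0$. By the min-max principle and Poincar\'e's inequality,
\[
e_k(h')-e_k(h)\ge c\varepsilon(h'-h),\qquad \varepsilon/2\le h<h'\le\varepsilon .
\]
So each $k$ contributes a set of measure $\Oh(\varepsilon^{M-1})$ to $X\cap[\varepsilon/2,\varepsilon]$. By Weyl's bound only $\Oh(\varepsilon^{-n})$ indices contribute. Now sum dyadically.

(b) Take $X_h=\{E\in I:\|F_+(E)\jx^{-n}\|>h^{-(n+N)/2}\}$, and use Lemma \ref{lspec}(b) and \eqref{key}.
\end{proof}

We now bound the rank for every $h$. Suppose that $P-\lambda$ is of principal type, that is, $dp\ne0$ on $\Sigma_\lambda$. Let $\mu$ be the Liouville measure on $\Sigma_\lambda$, normalized by $dx\,d\xi=d\mu\,dp$. Let $T^\sharp\in(0,\infty]$ be the least period of the trajectory through a point of $\Sigma_\lambda$. The proof below adapts the method of Duistermaat and Guillemin \cite{DG} and Petkov and Robert \cite{PR}.

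\begin{Th}\label{tcount}
If $P-\lambda$ is of principal type and $M\ge2$, then
\[
\limsup_{h\to0}\,(2\pi h)^{n-1}\nu(h,h^M)\le\int_{\Sigma_\lambda}\frac{d\mu}{T^\sharp}<\infty .
\]
\end{Th}

\begin{proof}
Since $H_p\ne0$, the function $1/T^\sharp$ is upper semicontinuous and locally bounded. By \eqref{vir} it has compact support, so the integral is finite. On $\Sigma'=\Sigma_\lambda\cap\{|x|\le R_2+1\}$ it is a decreasing limit of continuous functions $\varphi>1/T^\sharp$.

Fix such a $\varphi$ and $\varepsilon>0$. By compactness there are finitely many numbers $T_j$ and real symbols $a_j\in C_c^\infty(T^*\R^n)$, supported in $|x|<R_2+1$, such that:
\begin{itemize}
\item $\sum a_j^2\le1$, with equality near $\Sigma_\lambda\cap\{|x|\le R_2\}$;
\item $T^\sharp>T_j$ and $1/T_j\le\varphi+\varepsilon$ on $\Sigma_\lambda\cap\supp a_j$.
\end{itemize}
Choose real $g_j\in C_c^\infty((-T_j/2,T_j/2))$ with $\int g_j=1$ and $\int g_j^2\le(1+\varepsilon)/T_j$. Put $f_j(s)=\int e^{-its}g_j(t)\,dt$ and $A_j=\Op_h(a_j)$.

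Let $\Pi'$ be the orthogonal projection onto a space of quasimodes of dimension $\nu=\nu(h,h^M)$. Ellipticity of $P-\lambda$ off $\Sigma_\lambda$ gives $\sum_j\|A_j\Pi'\|_{HS}^2=(1+\Oh(h))\nu$. Since $|1-f_j(s)|\le C|s|$ and $\|(P-\lambda)\Pi'\|\le h^2$,
\[
\|A_j\Pi'\|_{HS}\le\Big\|A_jf_j\Big(\frac{P-\lambda}h\Big)\Big\|_{HS}+Ch\sqrt\nu .
\]
The Fourier transform of $|f_j|^2$ is supported in $(-T_j,T_j)$, and $\int|f_j|^2\le2\pi(1+\varepsilon)/T_j$. Applying the trace formula \eqref{trace} with $F=|f_j|^2$ yields
\[
\limsup_{h\to0}(2\pi h)^{n-1}\nu\le\sum_j\frac{1+\varepsilon}{T_j}\int a_j^2\,d\mu\le(1+\varepsilon)\int_{\Sigma'}(\varphi+\varepsilon)\,d\mu .
\]
Let $\varepsilon\to0$ and $\varphi\downarrow1/T^\sharp$.
\end{proof}

\begin{Co}\label{cclass}
Suppose that $P-\lambda$ is of principal type and that the periodic points have $\mu$-measure zero. Then for all $a,b\in C_c^\infty(T^*\Sp)$,
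\[
\lim_{h\to0}(2\pi h)^{n-1}\tr\big(S(\lambda,h)^*\Op_h(a)S(\lambda,h)\Op_h(b)\big)=\int_{\Omega_\lambda}(a\circ\kappa_\lambda)\,b\,dq .
\]
\end{Co}

\begin{proof}
For $b$ supported in a fixed compact set, the trace norm of $\Op_h(b)$ is at most $h^{1-n}(C\|b\|_{L^2}+o(1))$. To see this, write $\Op_h(b)$, modulo $\Oh(h^\infty)$, as its product with a fixed microlocal cutoff, and use Hilbert--Schmidt norms. By Lemma \ref{lgeom}(b) we may therefore assume $\supp b\subset\Omega_\lambda$.

Take $B$ microlocally equal to the identity near $\supp b$. Up to $\Oh(h^\infty)$, the trace is $\tr\big((SB)^*\Op_h(a)(SB)\Op_h(b)\big)$. Replacing $SB$ by $U$ changes it by $\Oh(\nu(h,h^2))+\Oh(h^\infty)$, which is $o(h^{1-n})$ by Theorem \ref{tcount}. By Egorov's theorem and the relation $U^*U=B^*B+\Oh(h^\infty)$, the operator $U^*\Op_h(a)U$ has principal symbol $a\circ\kappa_\lambda$ on $\supp b$. The result follows from the formula for the trace of a pseudodifferential operator.
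\end{proof}

\subsection{Optimality of the Rank Estimate}

\begin{Th}\label{tsharp}
Let $\epsilon(h)>0$ tend to $0$ as $h\to0$, and let $\lambda=\frac12$. There are a radial potential $V\in C_c^\infty(\R^n)$, independent of $h$, an operator $B\in\Pc(\Sp)$, and a sequence $h_j\to0$ with the following properties. The operator $P-\lambda$ is of principal type, and $\Omega_\lambda=T^*\Sp$. If
\[
S(\lambda,h_j)B=U+K+o(1)
\]
in norm, with any $U\in\Ic(\kappa_\lambda)$, then $\rank K>\epsilon(h_j)h_j^{1-n}$ for all large $j$. In particular, $S(\lambda,h)B\notin\Ic(\kappa_\lambda)+o(1)$.
\end{Th}

We shall perturb a harmonic well so that many angular momenta become resonant at exactly the same energy. Let $V_0(r)$, $r=|x|$, be smooth, with
\[
V_0=\tfrac12r^2\ \text{ on }[0,3],\qquad V_0=5\ \text{ on }[4,10],\qquad V_0=0\ \text{ on }[11,\infty),
\]
and with $V_0'\ge0$ on $[3,4]$ and $V_0'<0$ on $(10,11)$. Let $\tilde V$ equal $5$ for $r\le4$ and $V_0$ for $r\ge4$. Write $\tilde S$ for its scattering matrix at $\lambda=\frac12$.

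For a radial potential $V$ and spherical harmonics of degree $\ell$, the equation $(P-\frac12)u=0$ reduces to
\begin{equation}\label{rad}
h^2v''=Qv,\qquad Q=2V-1+h^2(\alpha^2-\tfrac14)r^{-2},\qquad\alpha=\ell+\tfrac{n-2}2 .
\end{equation}
Suppose the solution regular at $0$ is proportional to $\sin(r/h+\vartheta)+o(1)$ at infinity. Then $S$ acts on these harmonics by a scalar $S_\ell$, equal to $e^{2i\vartheta}$ times a factor independent of $V$.

From now on $N$ is a large integer, $m=m(N)\ge1$ is an integer with $m=o(N)$, and
\[
h=\frac1{2N+n},\qquad\ell=N-2k,\qquad\alpha_k=N-2k+\frac{n-2}2,\qquad0\le k\le m .
\]
Thus $\frac13\le h\alpha_k\le\frac12$. For the potential $\frac12r^2$, the regular solution of \eqref{rad} is the bound state $r^{1/2}u_k$, where, with $z=r^2$,
\[
u_k=r^{\alpha_k}e^{-z/2h}L_k(z),\qquad L_k(z)=\sum_{i=0}^k\binom ki\frac{(-z/h)^i}{(\alpha_k+1)\cdots(\alpha_k+i)} .
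\]
Where $Q>0$, the product $vv'$ is strictly increasing for any nonzero real solution $v$. So $vv'<0$ on $[2,\infty)$ for the bound state. Given $a\in(2,3)$, we may therefore let $\phi_k$ be the multiple of $r^{1/2}u_k$ with $\phi_k(a)=1$.

\begin{Lem}\label{ldual}
Let $J=(a,a+\delta)\subset(2,3)$ and $j\ge0$. For large $N$ there are real $W_0,\dots,W_m\in C_c^\infty(J)$ with $\int W_k\phi_{k'}^2\,dr=\delta_{kk'}$ and $\|W_k\|_{C^j}\le e^{7\delta/h}$.
\end{Lem}

\begin{proof}
We use a Wronskian identity for squares of solutions, borrowed from inverse spectral theory \cite[Chapter 2]{PT}. With $D=r\partial_r$,
\begin{equation}\label{euler}
D^2u_k=\big(\alpha_k^2+h^{-2}(z^2-z)\big)u_k .
\end{equation}
We have $u_k^2=r^{2\alpha_m}e^{-z/h}q_k(z)$, where $q_k=z^{2(m-k)}L_k^2$ is a polynomial of degree $2m$. For a polynomial $q$, let $\|q\|_1$ be the sum of the moduli of its coefficients. Then $\|q_k\|_1\le4^{2m}$.

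Define $\hat u_k=r^{-\alpha_k}\sum_{i=0}^{2m}d_iz^i$ by $d_{-1}=0$, $d_0=1$, and
\[
4i(i-\alpha_k)d_i=h^{-2}(d_{i-2}-d_{i-1}).
\]
This function solves \eqref{euler} up to $\Oh(r^{-\alpha_k}z^{2m+1})$ as $r\to0$. Since $2m\le\alpha_k/2$, induction gives $|d_i|\le(3/h)^i/i!$.

For $q$ of degree at most $2m$, let $\Lambda_k(q)$ be the constant term of the Laurent series in $z$ of $r^{2\alpha_m}e^{-z/h}q(z)D(\hat u_k^2)$. The coefficient of $z^i$ in $e^{-z/h}r^{2\alpha_k}D(\hat u_k^2)$ is at most $CN(7/h)^i/i!$, and only $i\le2m$ matters. Hence
\[
|\Lambda_k(q)|\le CN\Big(\frac{7e}{2mh}\Big)^{2m}\|q\|_1\le e^{o(N)}\|q\|_1 .
\]
Now $\Lambda_k(q_{k'})$ is the constant term of $u_{k'}^2D(\hat u_k^2)$. For $k'=k$ it equals $-2\alpha_k$. For $k'\ne k$, put $X=u_{k'}D\hat u_k-\hat u_kDu_{k'}$. Then \eqref{euler} gives
\[
D(X^2)=(\alpha_k^2-\alpha_{k'}^2)\big(2u_{k'}^2D(\hat u_k^2)-D(u_{k'}^2\hat u_k^2)\big)+\Oh(z^{2(k-k')+2m+1}).
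\]
The error is $\Oh(z)$, and $D$ of a Laurent series has no constant term. So $\Lambda_k(q_{k'})=0$.

Fix $\beta\in C_c^\infty(J)$ with $\beta\ge0$ and $\beta\not\equiv0$. Expansion in the Legendre polynomials of an interval where $\beta>0$ shows that $\|q\|_1\le C_\beta^m(\int\beta|q(r^2)|^2dr)^{1/2}$ in degree at most $2m$. Represent the functionals $-\Lambda_k/(2\alpha_k)$ in this inner product. We obtain real polynomials $g_k$ of degree at most $2m$ with
\[
\|g_k\|_1\le e^{o(N)},\qquad\int\beta\,g_k(r^2)q_{k'}(r^2)\,dr=\delta_{kk'}.
\]
Let $\varpi(r)=r^{2\alpha_m+1}e^{-r^2/h}$, so that $\phi_k^2=\varpi(r)q_k(r^2)/(\varpi(a)q_k(a^2))$. Set
\[
W_k=q_k(a^2)\,\beta(r)\,g_k(r^2)\,\varpi(a)/\varpi(r).
\]
These functions satisfy the required relations. Since $|\varpi'/\varpi|\le6/h$ on $J$, we have $\|W_k\|_{C^j}\le e^{6\delta/h+o(N)}$.
\end{proof}

\begin{Lem}\label{ltune}
Let $2<a<b\le3$ and $j\ge0$. Let $V_*$ be smooth and radial, with $V_*=V_0$ outside $[b,3]$ and $|V_*-V_0|\le1$. For large $N$ there is a real $W\in C_c^\infty((a,b))$, with $\|W\|_{C^j}\to0$ as $N\to\infty$, such that the potential $V_*+W$ has, for $0\le k\le m$,
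\[
S_{N-2k}/\tilde S_{N-2k}=\begin{cases}-1,&k\text{ even},\\ i,&k\text{ odd}.\end{cases}
\]
\end{Lem}

\begin{proof}
For real solutions of \eqref{rad} put $\mathcal E(v)=(v^2+h^2v'^2)^{1/2}$ and $\Wr(u,v)=uv'-u'v$. Then $h|\Wr(u,v)|\le\mathcal E(u)\mathcal E(v)$. We use two elementary estimates. Where $|Q|\le10$,
\begin{equation}\label{gron}
|\mathcal E(v)'|\le\tfrac{11}{2h}\,\mathcal E(v).
\end{equation}
If $Q\ge1$ between $r_1$ and $r_2$, and $(r_2-r_1)vv'\ge0$ at $r_1$, comparison with $h^2v''=v$ gives
\begin{equation}\label{barr}
|v(r_2)|\ge\mathcal E(v)(r_1)\sinh(|r_2-r_1|/h).
\end{equation}
Note that $Q\ge1$ on $[2,10]$ for $V_*$.

{\it Step 1: the target solutions.} Let $\tilde v_k=\sin(r/h+\tilde\vartheta_k)+o(1)$ be the regular solution for $\tilde V$. Let $y_k$ be the solution for $V_*$ asymptotic to $\sin(r/h+\tilde\vartheta_k+\vartheta_k)$, where $\vartheta_k=\pi/2$ for even $k$ and $\vartheta_k=\pi/4$ for odd $k$. For $r\ge4$ both solve the same equation, and $h|\Wr(y_k,\tilde v_k)|\ge2^{-1/2}$.

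For either solution, $h^2v'^2-Qv^2$ increases to $1$ on $[11,\infty)$. So $\mathcal E(v)(11)\le\sqrt2$, and $|v(10)|\le\sqrt2e^{11/(2h)}$ by \eqref{gron}. We have $\tilde v_k\tilde v_k'>0$ at $r=4$, because $Q>0$ on $(0,4]$ for $\tilde V$. If also $y_ky_k'\ge0$ at $r=4$, then \eqref{barr} on $[4,10]$ would give
\[
2^{-1/2}\le2e^{11/h}\sinh^{-2}(6/h),
\]
which is false for small $h$. Hence $y_ky_k'<0$ at $r=4$, and so on all of $[2,4]$.

Rescale $y_k$ so that $y_k(a)=1$, and put $c=b-a$. On $[a,b]$ the functions $y_k$ and $\phi_k$ solve the same equation and are positive and decreasing. Apply \eqref{barr} with $r_1=b$ and $r_2=a$ to both. This gives
\begin{equation}\label{mis}
|y_k'(a)-\phi_k'(a)|=|\Wr(y_k,\phi_k)|\le h^{-1}\sinh^{-2}(c/h)\le e^{-c/h}.
\end{equation}

{\it Step 2: matching.} Take $W_k$ from Lemma \ref{ldual} with $\delta=c/100$. Consider $W=\sum t_kW_k$ with $|t_k|\le e^{-c/(2h)}$, so that $\|W\|_{C^j}\le e^{-2c/(5h)}$. Let $v_k$ be the regular solution for $V_*+W$ which equals $\phi_k$ for $r\le a$. By \eqref{gron}, \eqref{mis} and Duhamel's formula, on $J$ we have
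\[
|y_k-\phi_k|\le e^{(6\delta-c)/h},\qquad|v_k-\phi_k|\le2h^{-1}e^{6\delta/h}\|W\|_\infty .
\]
Since $0<y_k,\phi_k\le1$ on $J$, it follows that $|y_kv_k-\phi_k^2|\le e^{-c/(3h)}$ there.

We have $\Wr(y_k,v_k)'=2h^{-2}Wy_kv_k$. So $v_k$ is proportional to $y_k$ for $r\ge a+\delta$ exactly when
\[
t_k=\frac{h^2}2\big(y_k'(a)-\phi_k'(a)\big)-\int W(y_kv_k-\phi_k^2)\,dr .
\]
The right side is continuous in $(t_0,\dots,t_m)$ and bounded by $e^{-c/h}+e^{-11c/(15h)}\le e^{-c/(2h)}$. Brouwer's theorem gives a simultaneous solution for all $k$. For this solution, $S_{N-2k}/\tilde S_{N-2k}=e^{2i\vartheta_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsharp}]
{\it Step 1: the potential.} Let $m=\lceil N\sqrt{\epsilon(h)}\rceil$ and $b_j=2+2^{-j}$. For $j=1,2,\dots$ apply Lemma \ref{ltune} with
\[
(a,b)=(b_j,b_{j-1}),\qquad V_*=V_0+W^{(1)}+\dots+W^{(j-1)}
\]
and $N=N_j$, and call the result $W^{(j)}$. Put $h_j=(2N_j+n)^{-1}$.

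For fixed $h$ and $\ell$, the number $S_\ell$ depends continuously on the potential. So we can choose $N_j>N_{j-1}$ so large that $\|W^{(j)}\|_{C^j}\le2^{-j}$, and that adding $W^{(j)}$ moves each of the finitely many numbers $S_\ell$ prescribed at earlier steps by less than $2^{-j}/10$. Then $V=V_0+\sum W^{(j)}$ is smooth and compactly supported. For $h=h_j$, the ratios $f_\ell=S_\ell/\tilde S_\ell$ satisfy
\begin{equation}\label{jump}
|f_{\ell+2}-f_\ell|\ge1,\qquad\ell\in\mathcal L:=\{N_j-2k:1\le k\le m\}.
\end{equation}

We have $V=\frac12$ only at $r=1$ and at one point of $(10,11)$, and $V'\ne0$ at both. So $P-\lambda$ is of principal type. Incoming trajectories remain in $r>10$, where $V=\tilde V$ and the right side of \eqref{vir} has a positive lower bound on $\Sigma_\lambda$. Hence $\Omega_\lambda=T^*\Sp$, the two potentials have the same scattering map, and $\lambda$ is non-trapping for $\tilde V$.

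{\it Step 2: commutators.} Let $B=\beta(-h^2\Delta_{\Sp})$, with $\beta\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[0,1]$. The operator $f=\tilde S^*SB$ acts by a scalar on the harmonics of each degree $\ell$, and this scalar is $f_\ell$ for $\ell\le N_j$.

Suppose $SB=U+K+o(1)$. Take $B'\in\Pc$ microlocally equal to the identity on a large compact set. By Corollary \ref{cpoly}, $\tilde SB'=\tilde U+\Oh(h^\infty)$, where $\tilde U\in\Ic(\kappa_\lambda)$ is elliptic on that set. So $U=\tilde UA+\Oh(h^\infty)$ for some $A\in\Pc$, and
\[
f=B'A+\tilde S^*K+o(1).
\]
The commutator of $B'A$ with multiplication by $\omega_s\omega_t$ is $\Oh(h)$. Therefore $[f,\omega_s\omega_t]=K_{st}+o(1)$, where $\rank K_{st}\le2\rank K$ and $\|K_{st}\|\le3$.

Let $\pi_\ell$ be the projection onto the harmonics of degree $\ell$. Put $\pi=\sum_{\ell\in\mathcal L}\pi_\ell$ and $d=\rank\pi$. We have shown that
\begin{equation}\label{upper}
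\sum_{s,t=1}^n\|[f,\omega_s\omega_t]\pi\|_{HS}^2\le C\rank K+o(d).
\end{equation}
For a harmonic polynomial $Y$, homogeneous of degree $\ell\ge1$, the function $\omega_sY$ has components only in degrees $\ell\pm1$. Moreover,
\[
\pi_{\ell-1}(\omega_sY)=\frac{\partial_sY}{2\ell+n-2},\qquad\sum_s\|\partial_sY\|^2=\ell(2\ell+n-2)\|Y\|^2 .
\]
Hence $\sum_s\|\pi_{\ell+1}\omega_sY\|^2\ge\frac12\|Y\|^2$. Applying this twice gives $\sum_{s,t}\|\pi_{\ell+2}\omega_s\omega_tY\|^2\ge\frac14\|Y\|^2$. By \eqref{jump}, the left side of \eqref{upper} is at least $d/4$. We conclude that
\[
\rank K\ge c\,d\ge c'mN_j^{n-2}\ge c''\sqrt{\epsilon(h_j)}\,h_j^{1-n}.
\]
This exceeds $\epsilon(h_j)h_j^{1-n}$ for large $j$.
\end{proof}

\appendix
\section{Elements of Semi-Classical Analysis}

We list the standard facts used above; see \cite{DS,GS,Z}. Amplitudes are bounded in $C_c^\infty$ uniformly in $h$.

The class $\Pc$ consists of the quantizations $\Op_h(a)$ of such amplitudes on a cotangent bundle. The essential support of the symbol of $A\in\Pc$ is denoted by $WF_h(A)$. Let $\kappa$ be a canonical transformation between open subsets of the cotangent bundles of two $d$-dimensional manifolds. An operator belongs to $\Ic(\kappa)$ if its kernel is a finite sum of integrals
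\[
(2\pi h)^{-\frac{d+l}2}\int_{\R^l}e^{\frac ih\varphi(x,y,\zeta)}c(x,y,\zeta;h)\,d\zeta ,
\]
where each $\varphi$ is a non-degenerate phase function parameterizing part of the graph of $\kappa$. In both classes we allow remainders whose kernels are $\Oh(h^\infty)$ in $C^\infty$, or in the Schwartz topology on $\R^n$. Elements of $\Ic(\kappa)$ have order $0$ in the convention of \cite{A2,ABR}.

\begin{enumerate}
\item Elements of $\Ic(\kappa)$ are uniformly bounded on $L^2$. Locally they can be written with any non-degenerate phase parameterizing the graph. Products and adjoints correspond to compositions and inverses of the transformations, and $\Ic(\mathrm{id})=\Pc$.
\item Let $F\in\Ic(\kappa_1)$ and $X\in\Ic(\kappa_1\circ\kappa_2)$. If $F$ is elliptic on the image under $\kappa_2$ of the set where $X$ is microlocalized, then $X=FY+\Oh(h^\infty)$ for some $Y\in\Ic(\kappa_2)$.
\item For fixed $t$, the operators $e^{-itP/h}$, $e^{-itP_0/h}$ and $J_\pm$ preserve $\mathcal S(\R^n)$ and the class of remainders. After composition with an element of $\Pc$, they belong to the classes associated to $e^{tH_p}$, $e^{tH_{p_0}}$ and $w_\pm$, respectively.
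\item If $U\in\Ic(\kappa)$, the principal symbol of $U^*\Op_h(a)U$ is $a\circ\kappa$ times that of $U^*U$. In dimension $d$, $(2\pi h)^d\tr\Op_h(a)=\int a+\Oh(h)$.
\item Let $dp\ne0$ on $\Sigma_\lambda$, let $a\in C_c^\infty(T^*\R^n)$, and put $A=\Op_h(a)$. Suppose that $F\in\mathcal S(\R)$, $\supp\hat F\subset[-T,T]$, and $T^\sharp>T$ on $\Sigma_\lambda\cap\supp a$. Then
\begin{equation}\label{trace}
\tr\Big(AF\Big(\frac{P-\lambda}h\Big)A^*\Big)=\frac h{(2\pi h)^n}\Big(\int F\,ds\int_{\Sigma_\lambda}|a|^2d\mu+o(1)\Big).
\end{equation}
Times near $0$ give the main term \cite[Chapters 10--12]{DS}. The other times contribute $\Oh(h^\infty)$ by non-stationary phase, since the phase has no critical points in the absence of periodic orbits \cite{PR}.
\end{enumerate}

\end{document}
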